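\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{examples}[thm]{Examples}
\newtheorem{remark}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}
\def\PP{{\mathbb{P}}}
\def\OO{{\mathcal{O}}}
\def\UU{{\mathcal{U}}}
\def\cA{{\mathcal{A}}}
\def\cB{{\mathcal{B}}}
\def\cP{{\mathcal{P}}}
\def\cT{{\mathcal{T}}}
\def\J{{\tilde{J}}}

\begin{document}

\title{The maximal dimension of the jumping locus of a Steiner bundle on a projective variety}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent For every smooth projective variety $X$ and every vector bundle $F_0$ with globally generated dual, we compute in all ranks the maximal dimension of the jumping locus of an $(F_0,\OO_X)$-Steiner bundle. We find an optimal threshold above which the extremal bundles are Schwarzenberger bundles, and we list these bundles explicitly. This sharpens, and in some cases corrects, the bound and the classification of Arrondo, Marchesi and Soares.
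\end{abstract}

\section*{Introduction}

The bundles constructed by Schwarzenberger in \cite{Sc} were the first examples of what Dolgachev and Kapranov \cite{DK} called Steiner bundles. By the work of Vall\`es \cite{V} and of Ancona and Ottaviani \cite{AO}, they are the only Steiner bundles of rank $n$ on $\PP^n$ with infinitely many unstable hyperplanes. Arrondo \cite{A} treated arbitrary rank: he bounded the dimension of the locus $\J(E)$ of jumping pairs and listed the bundles that reach the bound. Grassmannians were then studied in \cite{AM}.

Using the general notion of Steiner bundle of \cite{MS}, Arrondo, Marchesi and Soares \cite{AMS} considered resolutions
$$0\to F_0^{s}\to\OO_X^{t}\to E\to 0$$
on any smooth projective variety. Put $f=\rk F_0$ and $r=\rk E$, and let $n$ be the dimension of the image of the morphism $\sigma$ from $X$ to a Grassmannian defined by $F_0^\vee$. Theorem 4.1 of \cite{AMS} asserts that
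\begin{equation}\label{old}
\dim\J(E)\le f(r-n+1),
\end{equation}
and the main result there, Theorem 5.1, describes the case of equality when $\sigma$ is generically finite. (We always refer to the arXiv version of \cite{AMS}.)

Here we determine the true maximum of $\dim\J(E)$, for all $X$, $F_0$, $s$ and $r$. We assume nothing about $\sigma$, and we do not need $(F_0,\OO_X)$ to be an exceptional pair. For $s\ge f+2$ we obtain
$$\dim\J(E)\le f(r-n)+1,$$
together with the complete list of bundles for which equality holds. Thus, when $f\ge2$, the bound (\ref{old}) is never reached in this range, even on Grassmannians. For $s\le f$ it can fail. The correct statement for all $s$ involves, in place of $n$, the least rank $\nu_{s-1}$ of a Steiner bundle with $s-1$ copies of $F_0$. Whenever the maximal dimension exceeds $f(r-\nu_{s-1})$, we classify the extremal bundles, and all of them are Schwarzenberger bundles. This threshold cannot be lowered. For $(X,F_0)=(\PP^n,\OO(-1))$ the classification is the one in \cite{A}.

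In Section 1 we introduce the minimal ranks $\nu_j$.

In Section 2 we slightly widen the notion of Schwarzenberger bundle and construct, on every $X$, examples coming from rational curves (Proposition \ref{curves}).

In Section 3 we find the least rank of a bundle with a jumping pair of given size, and we show that the threshold is optimal (Proposition \ref{threshold}).

In Section 4 we study the jumping locus near a general point of each of its strata.

In Section 5 we prove the classification (Theorem \ref{classif}).

In Section 6 we compute the maximal dimension in all ranks (Theorem \ref{maximum}).

\section{Steiner bundles and their minimal ranks}

This section translates Steiner bundles into linear algebra and determines their possible ranks.

\begin{notation}
The ground field $k$ is algebraically closed of characteristic zero. Points of $\PP(S)$ are hyperplanes of $S$, or lines of $S^*$, and $G(f,V)$ parametrizes $f$-dimensional subspaces of $V$.

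We fix an irreducible smooth projective variety $X$ and a non-trivial vector bundle $F_0$ of rank $f$ with $F_0^\vee$ globally generated. With $V=H^0(F_0^\vee)^*$ there is an exact sequence
$$0\to F_0\to V\otimes\OO_X\to Q\to0.$$
We put $q=\rk Q$, we call $\sigma:X\to G(f,V)$ the induced morphism, and we put $n=\dim\sigma(X)\ge1$. A linear subspace \emph{avoids} a cone if they meet only at the origin.
\end{notation}

We will often use the following consequence of the projective dimension theorem. A subspace that avoids a closed cone $C$ has codimension at least $\dim C$, and it can be enlarged, still avoiding $C$, until its codimension is $\dim C$. For the cone of decomposable tensors this gives \emph{Hopf's lemma}: if $N_1\times N_2\to N_3$ is bilinear without zero divisors and $N_1,N_2\ne0$, then $\dim N_3\ge\dim N_1+\dim N_2-1$.

\begin{defi}
A \emph{Steiner bundle of type $(s,r)$} is a vector bundle $E$ of rank $r$ together with a resolution
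$$0\to S\otimes F_0\to T\otimes\OO_X\to E\to0,$$
where $\dim S=s$, so that $\dim T=fs+r$. The first arrow corresponds to a linear map $\mu:S\otimes V\to T$. We say that $E$ is \emph{reduced} if $\mu$ is surjective, and we write $K=\ker\mu$.
\end{defi}

Every Steiner bundle is the direct sum of a reduced one and a trivial bundle, so we only study reduced bundles. For a vector space $S$ consider the irreducible closed cone
$$C(S)=\bigcup_{x\in X}S\otimes(F_0)_x\subset S\otimes V .$$
A reduced Steiner bundle of type $(s,r)$ is the same as a subspace $K\subset S\otimes V$ of dimension $sq-r$ that avoids $C(S)$. The cone $C_j=C(k^j)$ consists of the $j$-tuples of vectors lying in a common fibre of $F_0$. We define
$$\nu_j=\dim C_j-fj .$$

\begin{lemma}\label{nu}
Reduced Steiner bundles of type $(s,r)$ exist if and only if $\nu_s\le r\le sq$. The differences $\nu_j-\nu_{j-1}$ are non-negative and non-increasing, $\nu_0=0$, and $\nu_j=n$ for $j\ge f$. In particular $1\le\nu_1\le n\le f\nu_1$.
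\end{lemma}

\begin{proof}
The first claim follows from the description by $K$. The fibre of $C_j\to C_{j-1}$ over $(u_1,\dots,u_{j-1})$ is the union of the spaces $(F_0)_x$ that contain these vectors. At a general point it has dimension $f+\nu_j-\nu_{j-1}$. This dimension is at least $f$, and the union can only shrink when one more vector is prescribed. For $j\ge f$ a general $j$-tuple spans the fibre containing it, so $\dim C_j=n+fj$.
\end{proof}

A quotient $V'=V/V_0$ is a \emph{minimal projection} if $V_0$ avoids $C_1$ and $\dim V'=f+\nu_1$. Minimal projections always exist. Each one defines a morphism $\pi:X\to G(f,V')$ with $F_0=\pi^*\UU$, where $\UU$ is the universal subbundle. We say that $E$ \emph{factors through} $V'$ if $S\otimes V_0\subset K$, and then we denote by $K'$ the image of $K$ in $S\otimes V'$.

If $n=f\nu_1$, the finite map $C_f\to(V')^f$ is surjective by dimension, and hence so is $\pi$. In that case the bundles that factor through $V'$ are exactly the pull-backs of the Steiner bundles on $G(f,V')$.

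\begin{examples}\label{ex}\text{ }
\begin{itemize}
\item[(a)] If $f=1$, then $\nu_j=n$ for all $j\ge1$.
\item[(b)] If $X=G(f,V)$ and $F_0=\UU$, then $\nu_j=q\min(j,f)$.
\item[(c)] Let $X\subset G(2,k^4)$ be the quadric threefold of planes that are isotropic for a symplectic form, and let $F_0=\UU_{|X}$ be the spinor bundle. Every vector lies in an isotropic plane, so $f=q=\nu_1=2$, while $\nu_2=n=3$.
\end{itemize}
\end{examples}

\section{Schwarzenberger bundles}

We now fix the meaning of Schwarzenberger bundle and construct the main family of examples.

\begin{defi}\label{defSch}
Let $L$ and $M$ be vector bundles on a projective variety $Y$, with $L$ globally generated and $\rk M\ge f$. Let $\phi:V\to H^0(M)$ be a linear map whose image generates $M$. If the multiplication map $H^0(L)\otimes(F_0)_x\to H^0(L\otimes M)$ induced by $\phi$ is injective for every $x\in X$, the Steiner bundle
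$$0\to H^0(L)\otimes F_0\to H^0(L\otimes M)\otimes\OO_X\to E\to0$$
is called a \emph{Schwarzenberger bundle} of the triple $(Y,L,M)$.
\end{defi}

Replacing $Y$ by the Grassmann bundle of rank $f$ quotients of $M$, one can always arrange that $\rk M=f$. The definition in \cite{AMS} is then the case in which $\phi$ is bijective. Remark \ref{compare} shows that this requirement has to be dropped.

Recall that a bundle on $\PP^1$ is \emph{balanced} if the degrees of its summands differ by at most one. For $X$ a Grassmannian and $m=0$, the next result amounts to the existence of non-degenerate linear systems, due to Brockett and Byrnes \cite{BB}.

\begin{prop}\label{curves}
Let $s\ge2$ and $\nu_s-\nu_{s-1}\le m\le\nu_{s-1}-\nu_{s-2}$. Let $M$ be the balanced bundle on $\PP^1$ of rank $f+m$ and degree $c=\nu_{s-1}-(s-1)m$. Then a general $\phi:V\to H^0(M)$ defines a reduced Schwarzenberger bundle of $(\PP^1,\OO(s-1),M)$, of type $(s,\nu_{s-1}+m)$.
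\end{prop}

\begin{proof}
By Lemma \ref{nu} we have $c+jm\ge\nu_j$ for all $j\ge0$. Hence $c\ge0$, the bundle $M$ is globally generated, and
\begin{equation}\label{count}
h^0(M(j-1))=c+j(f+m)\ge\dim C_j .
\end{equation}
We claim that, for general $\phi$, the morphism of sheaves $(F_0)_x\otimes\OO_{\PP^1}\to M$ is injective for all $x$.

Suppose that this fails for some $\phi$ and $x$. Choose $U\subset(F_0)_x$ minimal such that $U\otimes\OO\to M$ is not injective. The kernel then has rank one, so there is an exact sequence
$$0\to\OO(1-j)\xrightarrow{\ \tau\ }U\otimes\OO\to I\to0,\qquad I\subset M,\quad 1\le j\le c+1 .$$
Here $\tau$ is a non-zero element of $C(H^0(\OO(j-1)))$. Since $M$ is balanced and $I\subset M$, we have $\Ext^1(I,M)=0$. Therefore composition with $\tau$ is a surjection $\Hom(V,H^0(M))\to H^0(M(j-1))$, and $\phi$ lies in its kernel. Up to scalars, $\tau$ depends on at most $\dim C_j-1$ parameters. By (\ref{count}), a general $\phi$ lies in none of these kernels, which proves the claim.

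We thus obtain a Steiner bundle of rank $c+sm=\nu_{s-1}+m$. Let $P\subset H^0(\OO(s-1))$ be the space of forms vanishing at a point $z$. Then $\mu(P\otimes V)$ has dimension at least $\dim C_{s-1}=h^0(M(s-2))$, so it consists of all the sections of $M(s-1)$ vanishing at $z$. Two such spaces span $H^0(M(s-1))$. Hence $\mu$ is surjective, and consequently $\phi(V)$ generates $M$.
\end{proof}

\section{Jumping pairs}

From now on $E$ is a reduced Steiner bundle of type $(s,r)$ with $s\ge2$, and
$$m=r-\nu_{s-1}\ge0 .$$

\begin{defi}[\cite{A,AMS}]
An \emph{$(\alpha,\beta)$-jumping pair} of $E$ is a pair of subspaces $A\subset S^*$ and $B\subset V^*$, of dimensions $\alpha$ and $\beta$, such that $A\otimes B\subset K^\perp=T^*$. The \emph{jumping locus} $\J(E)\subset\PP(S)\times G(f,V^*)$ is the set of $(1,f)$-jumping pairs.
\end{defi}

In the excluded case $s=1$ one simply has $\J(E)=G(f,T^*)$.

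For $a\in\PP(S)$, let $P_a\subset S$ be the corresponding hyperplane, and put
$$B_a=\{v\in V^*\mid a\otimes v\subset K^\perp\},\qquad b(a)=\dim B_a-f .$$
The annihilator of $\mu(P_a\otimes V)$ in $T^*$ is $a\otimes B_a$. Hence $K\cap(P_a\otimes V)$ defines a reduced Steiner bundle $E_a$ of type $(s-1,r-b(a))$. This reduction step goes back to \cite{V} and \cite{A}. It shows that $b(a)\le m$, and so the set
$$\Sigma_0=\{a\in\PP(S)\mid b(a)=m\}$$
is closed. It is the locus where $E_a$ has the least possible rank.

A \emph{stratum} is a smooth irreducible locally closed subset $Z\subset\PP(S)$ on which $b(a)$ takes a constant value $b\ge0$. The fibre of $\J(E)$ over $a$ is $G(f,B_a)$, so
\begin{equation}\label{strata}
\dim\J(E)=\max_Z\,(\dim Z+fb).
\end{equation}

For $0\le b\le q$, let $e(b)$ be the maximum over $x\in X$ of $\dim((F_0)_x\cap B^\perp)$, where $B\subset V^*$ is a general subspace of dimension $f+b$. In other words, $e(b)$ is the largest corank of a general morphism $\OO_X^{f+b}\to F_0^\vee$. We have $e(b)\le f$, and $e(b)=0$ if and only if $b\ge\nu_1$. For $1\le\alpha\le s$ we define
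\begin{equation}\label{R}
R_s(\alpha,b)=\max_{0\le i\le\min(\alpha,e(b))}\bigl\{\nu_{s-\alpha+i}+(\alpha-i)(b+i)\bigr\}.
\end{equation}

\begin{prop}\label{pair}
The least rank of a reduced Steiner bundle with $\dim S=s$ having an $(\alpha,f+b)$-jumping pair is $R_s(\alpha,b)$, and all ranks from $R_s(\alpha,b)$ to $sq$ occur. In particular, $R_s(\alpha,b)$ is non-decreasing in $\alpha$.
\end{prop}

\begin{proof}
Given $(A,B)$, we look for $K$ inside $N=(A\otimes B)^\perp$, where it must have codimension $r+fs-\alpha(f+b)$. For $r\le sq$, such a $K$ exists if and only if this number is at least $\dim(C(S)\cap N)$. By semicontinuity the last dimension is smallest for general $B$, so we take $B$ general.

In a suitable basis of $S$, the cone $C(S)\cap N$ consists of the tuples in $C_s$ whose last $\alpha$ vectors lie in $B^\perp$. Consider the part where these $\alpha$ vectors span a space of dimension $i$. It is non-empty exactly when $i\le\min(\alpha,e(b))$.

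The open subset of $C_{s-\alpha+i}$ where the last $i$ vectors are independent maps to $G(i,V)$. By Kleiman's theorem on general translates \cite{K}, the preimage of $G(i,B^\perp)$ has codimension $i(f+b)$ when it is non-empty. The other $\alpha-i$ vectors are arbitrary combinations of these $i$. So the part under consideration has dimension
$$f(s-\alpha+i)+\nu_{s-\alpha+i}-i(f+b)+i(\alpha-i).$$
Adding $\alpha(f+b)-fs$ gives the $i$-th term of (\ref{R}).
\end{proof}

The next result shows that a jumping locus of dimension $fm$ does not force $E$ to be a Schwarzenberger bundle. Its numerical hypothesis holds for all large $s$, unless $f=q=1$.

\begin{prop}\label{threshold}
Let $\nu_s\le r\le\nu_{s-1}+q$. There is a reduced Steiner bundle $E$ of type $(s,r)$ with $\Sigma_0\neq\emptyset$, and hence with $\dim\J(E)\ge fm$. If $(s-2)(fq-1)>f\nu_{s-1}$, we can choose it so that $\dim\J(E)=fm$ and $E$ is not a Schwarzenberger bundle.
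\end{prop}

\begin{proof}
Fix $a\in\PP(S)$ and a general subspace $K_a\subset P_a\otimes V$ of dimension $(s-1)q-\nu_{s-1}$. It avoids $C(S)$, so we can enlarge it to a subspace $K$ of dimension $sq-r$ that avoids $C(S)$. Then $K\cap(P_a\otimes V)=K_a$ by Lemma \ref{nu}, and $a\in\Sigma_0$.

The additional hypothesis says that $f\dim K_a>s-2+fq$. The right-hand side is the dimension of $\PP(P_a)\times G(f,V^*)$. Asking a given point of this variety to be a jumping pair of $E_a$ imposes $f\dim K_a$ conditions on $K_a$. Hence $\J(E_a)=\emptyset$. A jumping pair of $E$ over a point $a'\ne a$ would restrict to a jumping pair of $E_a$, so $\J(E)=\{a\}\times G(f,B_a)$.

On the other hand, for a Schwarzenberger bundle of $(Y,L,M)$ we have $L_y^*\otimes M_y^*\subset K^\perp$ for every $y\in Y$. The spaces $L_y^*$ span $S^*$, so the image of $\J(E)$ spans $\PP(S)$.
\end{proof}

\section{The local structure of the jumping locus}

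The bounds in \cite{A,AM,AMS} come from the tangent spaces of $\J(E)$. We will work on a stratum instead, and use expansions to all orders.

Let $Z$ be a stratum of dimension $d\ge1$, and put $w=f+b$. Let $L=\OO_Z(1)$, and let $M$ be the quotient bundle of $V\otimes\OO_Z$ with fibres $B_a^*$. The map $S\otimes V\to H^0(L\otimes M)$ vanishes on $K$, so there are maps
$$S\to H^0(L),\qquad V\to H^0(M),\qquad T\to H^0(L\otimes M)$$
which turn $\mu$ into multiplication of sections. We call their kernels $S_\infty$, $V_\infty$, $T_\infty$, and we indicate images by a bar. Thus $\bar T=\bar S\cdot\bar V$. Define integers $g,\rho\ge0$ by
$$\dim\bar S=d+1+g,\qquad\dim\bar V=w+\rho .$$

Fix a general point $a\in Z$. Put $P=P_a$ and $V_1=B_a^\perp$, so that $\dim\bar V_1=\rho$. Let $P_2\subset P$ and $T_2\subset T$ consist of the elements whose sections vanish at $a$ to order at least two. Then $\dim P/P_2=d$.

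\begin{lemma}\label{local}\text{ }
\begin{itemize}
\item[(i)] We have $\dim T/T_2=(d+1)w$ and $K\cap(P\otimes V)\subset P_2\otimes V+P\otimes V_1$. In particular, $r-b\ge R_{s-1}(d,b)$.
\item[(ii)] The kernel of $\bar S\otimes\bar V\to\bar T$ has dimension at most $\rho(g+1)+\binom\rho2$.
\item[(iii)] If $\rho\ge1$, then $\dim\bar P\cdot\bar V_1\ge\dim\bar P+\rho-1$. If equality holds and $d,\rho\ge2$, then $d=\rho=\dim\bar P=2$.
\end{itemize}
\end{lemma}

\begin{proof}
The space $S$ surjects onto the $1$-jets of $L$ at $a$, and $V$ generates $M$. So $T$ surjects onto the $1$-jets of $L\otimes M$. On $P\otimes V$, taking the $1$-jet is the projection to $(P/P_2)\otimes(V/V_1)$. This gives the inclusion in (i), which says that $E_a$ has a $(d,w)$-jumping pair. Proposition \ref{pair} completes the proof of (i).

For the rest we pass to initial terms, a standard way of reducing products of subspaces to sumsets (see for instance \cite{BSZ}). Choose local parameters $x_1,\dots,x_d$ at $a$, a local generator of $L$, and a local frame $y_1,\dots,y_w$ of $M$. Order the monomials $x^vy_j$ by total degree, then lexicographically in $v$, then by $j$. The initial monomial of a section is the smallest one in its expansion. A space of sections has as many initial monomials as its dimension.

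Let $\cA\subset\mathbb N^d$ be the set of initial exponents of $\bar S$. It contains $0$ and the unit vectors. Let $\cB_j$ be the set of $v$ such that $x^vy_j$ is an initial monomial of $\bar V$. Then $0\in\cB_j$, and the numbers $p_j=|\cB_j|-1$ add up to $\rho$. We claim that
$$|\cA+\cB_j|\ge|\cA|+p_jd-\binom{p_j}2 ,$$
an inequality of the kind proved by Ruzsa \cite{R}. List $\cB_j$ as $v_0<v_1<\cdots$ in lexicographic order. Since $\cA$ has affine dimension $d$, it meets at least $d+1-l$ cosets of the real span of $v_1-v_0,\dots,v_l-v_0$. If $u$ is the largest element of $\cA$ in such a coset, then $u+v_l\notin\cA+\{v_0,\dots,v_{l-1}\}$. Summing over $l=1,\dots,p_j$ proves the claim. Therefore $\dim\bar T\ge w\dim\bar S+\rho d-\binom\rho2$, which is (ii).

The initial exponents of $\bar P$ and $\bar V_1$ are $\cA'=\cA\setminus\{0\}$ and the sets $\cB_j'=\cB_j\setminus\{0\}$. For $\cB_j'\ne\emptyset$ we have the classical bound $|\cA'+\cB_j'|\ge|\cA'|+|\cB_j'|-1$. When both sets have at least two elements, equality requires them to be arithmetic progressions with the same difference. This gives the inequality in (iii).

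Suppose that equality holds and $d,\rho\ge2$. Then only one $\cB_j'$ is non-empty, and $\cA'$ lies on a line. Since $\cA'$ contains the unit vectors, $d=2$ and $\cA'=\{(1,0),(0,1)\}$. So all elements of $\cB_j'$ have the same total degree. If this degree were at least two, the map $a\mapsto B_a^\perp$ would have zero differential at a general point of $Z$. It would then be constant, and $\rho$ would vanish. Hence the degree is one and $\rho=2$.
\end{proof}

\section{The classification}

We can now state the classification. Its proof takes up this section. Recall from Lemma \ref{nu} that $\nu_{s-1}\le(s-1)\nu_1$, with equality for $s=2$ and strict inequality for $s\ge f+2$.

\begin{thm}\label{classif}
Let $E$ be a reduced Steiner bundle of type $(s,r)$ with $s\ge2$, and let $m=r-\nu_{s-1}$.

\smallskip\noindent
{\rm(a)} Suppose that $\nu_{s-1}=(s-1)\nu_1$. If $m>\nu_1$, then $\dim\J(E)\le fm$. If $m\le\nu_1$, then
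$$\dim\J(E)\le fm+s-1,$$
with equality exactly in the following case:
\begin{itemize}
\item[(i)] $E$ factors through a minimal projection $V'$. It is then a Schwarzenberger bundle of $(\PP^{s-1},\OO(1),M)$, where $M$ has a resolution $0\to\OO(-1)^{\nu_1-m}\to V'\otimes\OO\to M\to0$.
\end{itemize}
{\rm(b)} Suppose that $\nu_{s-1}<(s-1)\nu_1$. Then
$$\dim\J(E)\le fm+1,$$
with equality exactly in the following cases:
\begin{itemize}
\item[(ii)] $E$ is a Schwarzenberger bundle of $(\PP^1,\OO(s-1),M)$, where $M$ has rank $f+m$ and degree $\nu_{s-1}-(s-1)m$. This forces $m\le\nu_{s-1}-\nu_{s-2}$.
\item[(iii)] $f=n=1$, and $E=\pi^*E'$ with $E'$ an ample bundle of degree $s$ on $\PP^1$.
\item[(iv)] $f=1$, $n=2$, $s=3$, and $E=\pi^*\Sym^2(T_{\PP^2}(-1))$.
\item[(v)] $f=n\ge2$, $\nu_1=1$, $s=f+2$, and $E$ is $\pi^*(T_{\PP^f}\oplus\OO(1))$ or $\pi^*\OO(1)^{f+2}$.
\end{itemize}
In {\rm(iii)--(v)}, $\pi:X\to G(f,V')\simeq\PP^n$ is given by a minimal projection, and the resolution of $E$ is pulled back by $\pi$.
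\end{thm}

The bundles in (iii) and (iv) are Schwarzenberger bundles of $(\PP^1,E'(-1),\OO(1))$ and $(\PP^2,\OO(1),\OO(1))$; see \cite[Section 1]{A}. Those in (v) are Schwarzenberger bundles of $(\PP^f,L,T_{\PP^f}(-1))$ with $L=\OO(1)\oplus\OO$ and $L=\OO^{f+2}$ respectively, by the Euler sequence.

All the listed bundles reach the bounds. In (i) and (ii), each point of $\PP^{s-1}$ or $\PP^1$ contributes a Grassmannian of dimension $fm$. In (iii), $\J(E)$ is cut out of $\PP^{s-1}\times\PP^1$ by $\dim K'=s-r$ hyperplane sections, so its dimension is at least $r=m+1$. In (iv) we have $m=1$, and each point of $\PP^2$ gives a jumping pair. In (v) we have $\dim K'=2-m$, so $b(a)\ge m-1$ on all of $\PP^{f+1}$.

By (\ref{strata}), it remains to study the strata with $\dim Z+fb>fm$. We separate the cases $b=m$ and $b<m$.

\subsection{The case $b=m$}

Suppose that $\Sigma_0$ contains an irreducible projective curve, with normalization $\Gamma$. Let $L$ be the pull-back of $\OO(1)$ to $\Gamma$, and let $\cP\subset S\otimes\OO_\Gamma$ and $\cT\subset T\otimes\OO_\Gamma$ be the subbundles with fibres $P_a$ and $\mu(P_a\otimes V)$. Put
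$$\theta=f+\frac{\nu_{s-1}}{s-1},$$
so that $\rk\cT=\theta\rk\cP$.

On $\PP^n$, Steiner bundles of rank $n$ are characterized by the non-vanishing of a hyperdeterminant \cite{AO}. In the next lemma a Chow form plays that role.

\begin{lemma}\label{slope}
We have $\deg\cT=\theta\deg\cP$, and $f+m\le\theta$.
\end{lemma}

\begin{proof}
Let $P$ and $T'$ be vector spaces of dimensions $s-1$ and $\theta(s-1)=\dim C(P)$. The Chow form of the projective variety defined by $C(P)$ is a non-constant irreducible homogeneous polynomial $\Phi$ on $\Hom(P\otimes V,T')$. It vanishes exactly on the maps whose kernel does not avoid $C(P)$ \cite[Chapter 3, \S2]{GKZ}.

This hypersurface is invariant under $GL(T')\times GL(P)$. So $\Phi$ is a semi-invariant, with a character of the form $\det_{T'}^{\,x}\det_P^{-y}$. Scalar matrices show that $x\dim T'=y\dim P=\deg\Phi$, whence $y=\theta x\ne0$. Evaluating $\Phi$ on $\cP\otimes V\to\cT$ gives a nowhere vanishing section of $(\det\cT)^x\otimes(\det\cP)^{-y}$. This proves the first claim.

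The quotient $(T\otimes\OO_\Gamma)/\cT$ therefore has rank $f+m$ and degree $\theta\deg L$. It is also a quotient of $L\otimes V$, so its degree is at least $(f+m)\deg L$.
\end{proof}

\noindent\textbf{Case $\nu_{s-1}=(s-1)\nu_1$.} Here $\theta=f+\nu_1$, so $\Sigma_0$ is finite when $m>\nu_1$. By (\ref{strata}) we always have $\dim\J(E)\le fm+s-1$, with equality if and only if $\Sigma_0=\PP(S)$.

Assume that $\Sigma_0=\PP(S)$. Then $\cP=\Omega_{\PP(S)}(1)$ and $\cT$ are defined on all of $\PP(S)$, and they have the same slope by Lemma \ref{slope}. The bundle $\Omega(1)$ is stable, and a subbundle of a polystable bundle with the same slope is a direct summand \cite[\S\S1.4, 1.6]{HL}. So the kernel of $\cP\otimes V\to\cT$ is $\cP\otimes V_0$, for a subspace $V_0$ of codimension $f+\nu_1$. Hence $P_a\otimes V_0\subset K$ for all $a$, and thus $S\otimes V_0\subset K$. In particular $V_0$ avoids $C_1$, and $E$ factors through the minimal projection $V/V_0$.

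Conversely, suppose that $E$ factors through a minimal projection $V'$. Since $\dim(P_a\otimes V')=\dim C_{s-1}$, the map $P_a\otimes V'\to T$ is injective for every $a$. Therefore $\Sigma_0=\PP(S)$, and the cokernel $M$ of $K'\otimes\OO(-1)\to V'\otimes\OO$ is a vector bundle. We have $\dim K'=\nu_1-m$ and $H^0(M(1))=(S\otimes V')/K'=T$. This is case (i).

\medskip
\noindent\textbf{Case $\nu_{s-1}<(s-1)\nu_1$.} By Lemma \ref{nu}, every subspace $P'\subset S$ of dimension $j\le s-1$ satisfies
\begin{equation}\label{stable}
\dim\mu(P'\otimes V)\ge fj+\nu_j\ge\theta j,\quad\text{with $fj+\nu_j>\theta j$ if }0<j<s-1 .
\end{equation}
We show in three steps that the existence of $\Gamma$ leads to case (ii).

\emph{Step 1: $\cP$ and $\cT$ are semistable of the same slope.} For $\lambda\in\mathbb R$, let $\cP^{\lambda}$ and $\cT^{\lambda}$ be the terms of the Harder--Narasimhan filtrations that collect the slopes $\ge\lambda$. The map $\mu$ sends $\cP^\lambda\otimes V$ into $\cT^\lambda$, so $\rk\cT^\lambda\ge\theta\rk\cP^\lambda$ by (\ref{stable}). On the other hand,
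$$\int_{\mathbb R}\bigl(\rk\cT^\lambda-\theta\rk\cP^\lambda\bigr)\,d\lambda=\deg\cT-\theta\deg\cP=0 .$$
The integrand is a non-negative, left-continuous step function, so it vanishes. By the strict inequality in (\ref{stable}), each pair $(\cP^\lambda,\cT^\lambda)$ is $(0,0)$ or $(\cP,\cT)$.

\emph{Step 2: the bundles $E_a$ along $\Gamma$ come from a pencil.} Let $\mu_0:P_0\otimes V\to T_0$ be the fibre of $\cP\otimes V\to\cT$ at a point $z_0\in\Gamma$, and put
$$\Lambda=\{(\xi,\eta)\in\Hom(P_0,S)\oplus\Hom(T_0,T)\mid\mu\circ(\xi\otimes1)=\eta\circ\mu_0\}.$$
Take a non-zero $(\xi,\eta)\in\Lambda$ and let $j=\dim\ker\xi$. Since $\mu_0$ is surjective, $j<s-1$. The kernel of $\eta$ contains $\mu_0(\ker\xi\otimes V)$, and its image is $\mu(\xi(P_0)\otimes V)$. As $\dim T_0=\theta(s-1)$, it follows from (\ref{stable}) that $j=0$ and that $\eta$ is injective. Hopf's lemma for $\Lambda\times P_0\to S$ now gives $\dim\Lambda\le2$.

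The expression $\mu\circ(\xi\otimes1)-\eta\circ\mu_0$ also defines a morphism
$$(P_0^*\otimes\cP)\oplus(T_0^*\otimes\cT)\longrightarrow P_0^*\otimes V^*\otimes\cT .$$
By Step 1, both sides are semistable of the same slope, so this morphism has constant rank. It has a kernel at $z_0$, hence at every point. Thus every fibre of $\cP$ has the form $\xi(P_0)$ with $(\xi,\eta)\in\Lambda$. These fibres vary, so $\dim\Lambda=2$.

\emph{Step 3: the triple.} On $\PP^1=G(1,\Lambda)$ we obtain exact sequences of vector bundles
$$0\to P_0\otimes\OO(-1)\to S\otimes\OO\to\OO(s-1)\to0,\qquad 0\to T_0\otimes\OO(-1)\to T\otimes\OO\to M(s-1)\to0,$$
the second of which defines $M$. They give $S=H^0(\OO(s-1))$, $T=H^0(M(s-1))$, $\rk M=f+m$ and $\deg M=\nu_{s-1}-(s-1)m$. By the definition of $\Lambda$, the map $\mu$ induces a surjection $\OO(s-1)\otimes V\to M(s-1)$, and it is the corresponding multiplication map. So $E$ is as in (ii).

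The multiples of a fixed quadratic form make up a subspace of $S$ of dimension $s-2$. Applying (\ref{stable}) to it gives $h^0(M(s-3))\ge f(s-2)+\nu_{s-2}$, that is, $m\le\nu_{s-1}-\nu_{s-2}$.

We have also shown that every irreducible curve in $\Sigma_0$ is a rational normal curve of degree $s-1$. A surface contains irreducible curves of arbitrarily large degree, so $\dim\Sigma_0\le1$.

\subsection{The case $b<m$}

Let $Z$ be a stratum of dimension $d$ with $\delta=m-b\ge1$ and $d\ge f\delta+1$. Then $s\ge f+2$, so we are in part (b) of the theorem and $\nu_{s-1}=n$. We must prove that $d=f\delta+1$ and that $E$ is as in (iii), (iv) or (v). We use the notation of Section 4 and put $\gamma=s-1-d$.

By Lemma \ref{local}(i) and the monotonicity of $R_{s-1}$,
\begin{equation}\label{tangent}
n+\delta\ge\nu_{s-1-j+i}+(j-i)(b+i)\qquad\text{for }1\le j\le d,\quad 0\le i\le\min(j,e(b)).
\end{equation}
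Take $i=e(b)$ and $j=d-f+i$. Since $b+e(b)\ge1$, we get
$$\delta\ge(d-f)(b+e(b))\ge d-f\ge f(\delta-1)+1\ge\delta .$$
Therefore
$$b+e(b)=1,\qquad d=f+\delta=f\delta+1,$$
and in particular $f=1$ or $\delta=1$. If $\gamma\ge1$ and $e(b)<f$, we could increase $j$ by one in (\ref{tangent}) and obtain $\delta\ge d-f+1$. So $\gamma=0$ unless $f=1$ and $b=0$. Finally, Lemma \ref{local}(i) gives
$$\dim T_2=\gamma f+n+\delta-db .$$

\noindent\textbf{Case $b=1$.} Here $e(1)=0$, so $\nu_1=1$ and $n\le f$. Since $\dim T_2=n-f$, we get $n=f$ and $T_2=0$. Hence $T_\infty=0$ and $\bar P\cdot\bar V_1=0$, so that $\rho=0$. Thus $E$ factors through $\bar V$, which is a minimal projection.

\medskip
\noindent\textbf{Case $b=0$.} We first check that
\begin{equation}\label{T2}
\dim T_2\le\nu_1+s-2 .
\end{equation}
For $f=1$ both sides equal $\gamma+n+\delta$. For $f\ge2$ we have $\gamma=0$, $\delta=1$, $s=f+2$ and $e(0)=1$, so
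$$\dim T_2=n+1\le R_{s-1}(2,0)\le R_{s-1}(s-1,0)=\nu_1+s-2 .$$
In the other direction, $\dim T_2\ge\dim T_\infty+\dim\bar P\cdot\bar V_1$.

The cone $C_1\cap V_\infty$ has dimension at least $\nu_1-\rho$. Suppose that it is non-zero. The tensors $p\otimes u$, with $p\in S$ and $u\in C_1\cap V_\infty$, then form a cone of dimension at least $s-1+\nu_1-\rho$. This cone is avoided by $K$ and is mapped into $T_\infty$. Since $\dim\bar P\cdot\bar V_1\ge\rho$, we contradict (\ref{T2}). Hence $V_\infty$ avoids $C_1$, and $\rho\ge\nu_1$. Now Lemma \ref{local}(iii) gives
$$\nu_1+s-2\ge\dim T_2\ge(\dim T_\infty-\dim S_\infty)+\rho+s-2 .$$
Moreover $\dim T_\infty\ge\dim C(S_\infty)$, and this exceeds $\dim S_\infty$ if $S_\infty\ne0$. We conclude that $S_\infty=0$, $T_\infty=0$ and $\rho=\nu_1$, and that equality holds in (\ref{T2}) and in Lemma \ref{local}(iii). Again $E$ factors through the minimal projection $\bar V$. If $\nu_1=1$, then $n=f$: this is clear for $f=1$, and for $f\ge2$ it follows from equality in (\ref{T2}).

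\medskip
It remains to identify $E$. Suppose first that $\nu_1=1$. In both cases we have found $n=f$, so $E=\pi^*E'$ for a reduced Steiner bundle $E'$ on $G(f,\bar V)=\PP^f$. This bundle is the cokernel of $K'\otimes\OO\to S\otimes\OO(1)$. For $f=1$ we obtain (iii). For $f\ge2$ we have $s=f+2$ and $\dim K'=1-b$. A nowhere vanishing section of $\OO(1)^{f+2}$ has cokernel $T_{\PP^f}\oplus\OO(1)$, so we obtain (v).

Suppose now that $\nu_1\ge2$, so that $b=0$. Lemma \ref{local}(iii) gives $d=\rho=2$ and $s=3$, whence $f=\delta=1$ and $n=2$. Thus $Z$ is open in $\PP^2$. We may identify $\bar V$ with a net of ternary forms without common factor, and then $T=S\cdot\bar V$.

Since $\dim P\cdot\bar V_1=3$, there is a relation $p_1v_1=p_2v_2$, where $p_1,p_2$ is a basis of $P$ and $v_1,v_2\in\bar V_1$ are non-zero. So $\bar V_1=h_aP_a$ for some form $h_a$. For a second general point $a'$, the pencils $h_aP_a$ and $h_{a'}P_{a'}$ are distinct. They span the net, so $h_a$ and $h_{a'}$ are coprime. They also have a common member, so $h_a$ divides a non-zero linear form vanishing at $a'$. As $h_a(a')\ne0$, the form $h_a$ is constant. Hence $\bar V=S=H^0(\OO_{\PP^2}(1))$ and $T=H^0(\OO_{\PP^2}(2))$, which is (iv). This completes the proof of Theorem \ref{classif}.\qed

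\begin{remark}\label{compare}
Let us compare the theorem with \cite{AMS}.
\begin{itemize}
\item[(a)] For $s\ge f+1$ we have $m=r-n$, and (\ref{old}) reads $\dim\J(E)\le fm+f$. If $f\ge2$, equality holds if and only if $s=f+1$, $n=f\nu_1$, and $E$ is pulled back from $G(f,V')$ by a minimal projection. In particular, the case $f>1$, $s>f+1$ of \cite[Theorem 5.1]{AMS} is empty.
\item[(b)] For $s\le f$ the bound (\ref{old}) can fail. In Example \ref{ex}(c), take $s=2$ and $r=3$. All such reduced bundles are as in (i), with $m=1$, so $\dim\J(E)=3$. The right-hand side of (\ref{old}) is $2$. Note that here $(F_0,\OO_X)$ is strongly exceptional, $\sigma$ is an embedding and $\dim X<sq$.
\item[(c)] Let $X\subset\PP^4$ be a smooth quadric and $F_0=\OO_X(-1)$. Pull back a classical Schwarzenberger bundle by a finite linear projection $X\to\PP^3$. The resulting bundle gives equality in (\ref{old}), and $S\otimes V_0\subset K$ with $V_0\ne0$. This cannot happen in Definition \ref{defSch} if $\phi$ is injective, because $L$ is globally generated.
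\end{itemize}
\end{remark}

\section{The maximal dimension}

For $s\ge2$ and $\nu_s\le r\le sq$, let $D(s,r)$ be the largest value of $\dim\J(E)$ among the reduced Steiner bundles of type $(s,r)$. An $(\alpha,f+b)$-jumping pair yields a subvariety $\PP^{\alpha-1}\times G(f,k^{f+b})$ of $\J(E)$. By Proposition \ref{pair}, $D(s,r)$ is therefore at least
$$\ell(s,r)=\max\{\alpha-1+fb\mid 1\le\alpha\le s,\ \ 0\le b\le q,\ \ R_s(\alpha,b)\le r\},$$
where $R_s$ is given by (\ref{R}).

\begin{thm}\label{maximum}
Let $s\ge2$, $\nu_s\le r\le sq$ and $m=r-\nu_{s-1}$.

\smallskip\noindent
{\rm(a)} If $m\le q$, then $D(s,r)=fm+\varepsilon$, where:
\begin{itemize}
\item $\varepsilon=s-1$ if $\nu_{s-1}=(s-1)\nu_1$ and $m\le\nu_1$;
\item $\varepsilon=1$ if $\nu_{s-1}<(s-1)\nu_1$ and one of the following holds:
\begin{itemize}
\item $m\le\nu_{s-1}-\nu_{s-2}$,
\item $f=n=1$ and $r\le s$,
\item $(f,n,s,r)=(1,2,3,3)$,
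\item $f=n\ge2$, $\nu_1=1$, $s=f+2$ and $m\in\{1,2\}$;
\end{itemize}
\item $\varepsilon=0$ otherwise.
\end{itemize}
{\rm(b)} If $m>q$, then $D(s,r)=\ell(s,r)$, with two exceptions:
\begin{itemize}
\item $D(s,r)=r$ if $f=n=1$ and $r\le s$;
\item $D(s,r)=\max\{\ell(s,r),\,s-1+f(\nu_1-1)\}$ if $n=f\nu_1$ and $r=s\nu_1-1$.
\end{itemize}
\end{thm}

\begin{proof}
The upper bound in (a) is Theorem \ref{classif}. Bundles as in (i) exist for $\nu_s\le r\le s\nu_1$: choose a minimal projection $V/V_0$ and enlarge $S\otimes V_0$, avoiding $C(S)$. Bundles as in (ii) are given by Proposition \ref{curves}. Those in (iii)--(v) exist because minimal projections do. The value $fm$ is reached by Proposition \ref{threshold}. This proves (a).

We turn to (b) and write $\ell=\ell(s,r)$ and $R=R_s$. In the first exception $s\ge3$, and the value is given by Theorem \ref{classif}(b), case (iii). In the second one, $m>q\ge\nu_1$ forces $s\ge f+2$. Take a minimal projection $V'$, and let $K'\subset S\otimes V'$ be spanned by a tensor of rank $f+1$. This defines a bundle of rank $s\nu_1-1$ with $b(a)\ge\nu_1-1$ for all $a$, so $D(s,r)\ge s-1+f(\nu_1-1)$.

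For the upper bound, let $Z$ be a stratum of dimension $d$ with $d+fb>\ell$, and use the notation of Section 4. Since $R(1,q)=\nu_{s-1}+q\le r$, we have $\ell\ge fq$. Hence $d>f(q-b)\ge f\rho$. Put
$$\alpha=\dim\bar S=d+1+g,\qquad\alpha'=d+1-f\rho\ge2,\qquad b'=b+\rho,\qquad\kappa=\rho(g+1)+\binom\rho2 .$$
Let $K_1$ be the kernel of $K\to\bar S\otimes\bar V$. By Lemma \ref{local}(ii), $\dim K/K_1\le\kappa$. The bundle defined by $K_1$ has the $(\alpha,f+b')$-jumping pair $(\bar S^*,\bar V^*)$. On the other hand, $\alpha'-1+fb'=d+fb>\ell$. These two facts give
\begin{equation}\label{squeeze}
R(\alpha,b')\le r+\dim K/K_1\le r+\kappa,\qquad R(\alpha',b')\ge r+1 .
\end{equation}
So the non-negative number $\Delta=R(\alpha,b')-R(\alpha',b')$ satisfies
\begin{equation}\label{gap}
\Delta<\kappa\le\rho(g+\rho).
\end{equation}
In particular $\rho\ge1$, and thus $s-\alpha'\ge f$. By (\ref{R}), there is $i\le\min(\alpha',e(b'))$ with
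$$R(\alpha',b')=n+(\alpha'-i)(b'+i).$$
Put $\alpha''=\alpha-f+1$. Then $\alpha''-\alpha'\ge g+\rho$ and $R(\alpha,b')\ge R(\alpha'',b')$.

If $\alpha<s$ or $i\ge1$, then $s-\alpha''+i\ge f$, and the $i$-th term of $R(\alpha'',b')$ gives
$$\Delta\ge(\alpha''-\alpha')(b'+i)\ge\rho(g+\rho).$$
If $\alpha=s$, $i=0$ and $e(b')\ge1$, the term of index $1$ gives
$$\Delta\ge(\alpha''-1)(b'+1)-\alpha'b'\ge(g+\rho-1)\rho+\alpha''-1\ge\rho(g+\rho).$$
Both contradict (\ref{gap}). So $\alpha=s$ and $e(b')=0$, whence $n\le f\nu_1\le fb'$. Now $R(s,b')=sb'$ and $\Delta=(g+f\rho)b'-n$. The inequality $\Delta<\kappa$ becomes
\begin{equation}\label{last}
gb+f(\rho-1)b'+(fb'-n)<\frac{\rho(\rho+1)}2 .
\end{equation}
The three summands are non-negative and $b'\ge\rho$, so $\rho\le2$.

If $\rho=2$, then (\ref{last}) forces $f=1$, $b=0$ and $n=2$. We have $d\ge3$, and (\ref{squeeze}) gives
$$r\ge2s-\kappa=2d-1\ge d+2=R(d+1,0).$$
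Thus $\ell\ge d$, a contradiction.

Hence $\rho=1$, and (\ref{last}) gives $gb=0$, $b'=\nu_1$ and $n=f\nu_1$. Then $\Delta=g=\kappa-1$, so all the inequalities in (\ref{squeeze}) are equalities. It follows that $r=s\nu_1-g-1$ and, by dimension, $K_1=S\otimes V_\infty$. Thus $E$ factors through the minimal projection $\bar V$, with $\dim K'=g+1$. If $g=0$, we are in the second exception and $d+fb=s-1+f(\nu_1-1)$.

Finally, suppose that $g\ge1$. Then $b=0$, $\nu_1=1$, $n=f$ and $\dim\bar V=f+1$. Since $\pi$ is surjective, every non-zero element of $K'$ is injective as a map $\bar V^*\to S$. Contraction with $a$ sends $K'$ onto the line $\bar V_1$, so $K''=K'\cap(P\otimes\bar V)$ has dimension $g$. By Lemma \ref{local}(i), the elements of $K''$ map $B_a$ into $P_2$, which has dimension $s-1-d=g$. Hopf's lemma for $K''\times B_a\to P_2$ gives $g\ge g+f-1$. So $f=n=1$ and $r\le s$, which is the first exception.
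\end{proof}

\begin{remark}
Let $X=G(f,V)$ and $F_0=\UU$, with $f,q\ge2$ and $s\ge f+2$. The bound (\ref{old}) is $f(m+1)$, where $m=r-fq$. The true maximum is $1$ for $m=0$, and $fm$ for $1\le m\le q$. In larger rank it is given by Theorem \ref{maximum}(b), with $e(b)=\min(f,q-b)$. Moreover, a Steiner bundle of rank $fq$ has infinitely many jumping pairs if and only if it is a Schwarzenberger bundle of $(\PP^1,\OO(s-1),M)$, with $M$ of rank $f$ and degree $fq$. This extends to Grassmannians the characterization of the classical Schwarzenberger bundles recalled in the Introduction.
\end{remark}

\begin{remark}
When $D(s,r)\le fm$ we do not list the extremal bundles, and by Proposition \ref{threshold} they need not be Schwarzenberger bundles. They still have a simple description if $D(s,r)=fm$ and either $s\le f$, or $f\ge3$ and $s\ge f+3$: they are exactly the bundles with $\Sigma_0\ne\emptyset$.

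Indeed, any other extremal bundle has a stratum with $\delta=m-b\ge1$ and $d\ge f\delta$. This is impossible for $s\le f$. In the second range, take $i=0$ if $b\ge1$ and $i=1$ if $b=0$. Then (\ref{tangent}), with $j=\min(d,s-1-f+i)$, gives $\delta\ge\min(d-1,s-1-f)$. But $d-1\ge3\delta-1>\delta$ and $s-1-f\ge\max(2,3(\delta-1))>\delta$.
\end{remark}

\end{document}
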